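\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\rL}{\mathbf{L}}
\newcommand{\rV}{\mathbf{V}}
\newcommand{\OD}{\mathbf{OD}}
\newcommand{\HOD}{\mathbf{HOD}}
\newcommand{\NT}{\mathbf{NT}}
\newcommand{\HNT}{\mathbf{HNT}}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\AC}{\mathbf{AC}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\Eo}{\mathsf{E}_0}
\newcommand{\om}{\omega}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lh}{lh}

\begin{document}

\title{Russell typicality and eventually different reals}
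\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\HNT$ be the class of sets that hereditarily belong to countable
ordinal definable sets. Kanovei and Lyubetsky proved that each of
$\HOD=\HNT\subsetneqq\rV$, $\HOD\subsetneqq\HNT=\rV$,
$\HOD\subsetneqq\HNT\subsetneqq\rV$, and the failure of choice in $\HNT$,
holds in some generic extension of $\rL$. We give a short self-contained
proof of these four results. Forcing notions of Jensen's type are replaced
by the eventually different forcing over a strongly Luzin set. Up to finite
changes, its generic real is the only real in the extension that is
eventually different from all members of that set.
\end{abstract}

\section{Introduction}

Ordinal definability can be relaxed by asking that a definition single out
countably many sets rather than one. Tzouvaras \cite{tz} arrived at this
notion from Russell's idea of a typical object.

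\begin{definition}
$\NT$, the class of \emph{nontypical} sets, is the union of all countable
$\OD$ (ordinal definable) sets. $\HNT$, the class of \emph{hereditarily
nontypical} sets, consists of all $x$ such that the transitive closure of
$\{x\}$ is included in $\NT$.
\end{definition}

Clearly $\HNT$ is transitive and $\rL\subseteq\HOD\subseteq\HNT\subseteq\rV$.
Tzouvaras showed that $\HNT$ is a model of $\ZF$, and his paper led to two
problems.

\begin{problem}\label{q1}
Can the axiom of choice $\AC$ fail in $\HNT$ while $\ZFC$ holds in $\rV$?
\end{problem}

\begin{problem}\label{q2}
Which of the following patterns are consistent with $\ZFC$?
\begin{enumerate}
\item[(I)] $\HOD=\HNT\subsetneqq\rV$;
\item[(II)] $\HOD\subsetneqq\HNT=\rV$;
\item[(III)] $\HOD\subsetneqq\HNT\subsetneqq\rV$.
\end{enumerate}
\end{problem}

The main result of Kanovei and Lyubetsky \cite{kl} is that all four
possibilities occur in generic extensions of $\rL$, pattern (I) already in
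the Cohen extension. We reprove it as Theorems \ref{t1}, \ref{t2}, \ref{t3}
and \ref{t4}. Theorem \ref{t3} includes the later improvement \cite{klprod}
that $\HNT$ can satisfy $\ZFC$ in pattern (III).

Apart from (I), which rests on \cite{klcohen}, the proofs in
\cite{kl,klprod} use variants of Jensen's forcing \cite{jensen}. These are
built from perfect trees in $\om_1$ stages, with a fusion argument at each
stage and a diamond-style argument for the countable chain condition. Pattern
(II) uses the Silver tree variant of \cite{kle0}. Pattern (III) requires in
addition a normalization theorem for Borel maps. Problem \ref{q1} is solved
by means of the product forcing of \cite{klcount} and an analysis of a
symmetric submodel. (A different, unpublished, model of Zapletal with a
countable $\OD$ set of non-$\OD$ reals is reported in \cite{kle0}; it is
described there as combining several forcing notions.)

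Here all this is replaced by one forcing notion with finite conditions and
one $\Delta$-system argument, Theorem \ref{key}. The ingredients are old.
The forcing is Miller's eventually different forcing \cite{miller},
restricted to a prescribed family of reals as in almost disjoint coding
\cite{js}. The family is a strongly Luzin set in the sense of Todor\v cevi\'c
\cite{tod}; see also \cite{krs}. The idea of defining a set of reals by
$\aleph_1$ sufficiently generic $F_\sigma$ conditions goes back to Harrington
\cite{har}, and the plan of making the generic real's class modulo finite
changes definable is that of \cite{kle0}. The new step is Theorem \ref{key},
which we have not seen in the literature.

Section \ref{s1} treats the Cohen extension. Sections
\ref{sluz}--\ref{skey} introduce the forcing and prove Theorem \ref{key}.
The other three models are read off in Sections \ref{s2}--\ref{s4}. The
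proofs assume only textbook facts on forcing and constructibility
\cite{jech}.

\section{Model I in which no new set is hereditarily nontypical}\label{s1}

Pattern (I) is obtained with the Cohen forcing $\dC=2^{<\om}$.

\begin{theorem}\label{t1}
Let $a$ be a Cohen real over $\rL$. Then
$\rL=\HOD=\HNT\subsetneqq\rV$ in $\rL[a]$.
\end{theorem}

We prove the underlying lemma over an arbitrary ground model, since it is
needed again for Model III. For reals it is due to Kanovei and Lyubetsky
\cite{klcohen}, as is the idea of moving the generic real by a suitable
transformation from the ground model.

\begin{lemma}\label{cohen}
If $a$ is a Cohen real over a transitive model $M$ of $\ZFC$, then
$\HNT^{M[a]}\subseteq M$.
\end{lemma}

\begin{proof}
Otherwise take $x\in\HNT^{M[a]}\smallsetminus M$ of least rank. Then
$x\subseteq W$ for some $W\in M$. Hence there are a formula $\varphi$ with
ordinal parameters and, in $M$, names $\dot x$ and $\ang{\dot z_n}_{n<\om}$,
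such that some $p\in\dC$ forces
\[
\dot x\subseteq W,\qquad \dot x\notin\mathcal P(W)^M,\qquad
\varphi(\dot x),\qquad \{z:\varphi(z)\}=\{\dot z_n:n<\om\}.
\]
We argue in $M$. If $t\in\dC$ and $r$ is a binary sequence at least as long
as $t$, let $t+r\in\dC$ be their termwise sum modulo $2$, of length $\lh t$.

Let $R$ be the set of all $r\in2^\om$ that begin with $\lh p$ zeros. For
$r\in R$, the map $t\mapsto t+r$ is an automorphism of $\dC$ fixing $p$. Let
$\dot x_r$ be the image of $\dot x$ under it. Then
$p\Vdash\varphi(\dot x_r)$, so $q\Vdash\dot x_r=\dot z_n$ for some
$q\supseteq p$ and some $n$. By the Baire category theorem we can fix $q$ and
$n$ so that
\[
R'=\{r\in R: q\Vdash\dot x_r=\dot z_n\}
\]
is dense in some interval $\{r\in2^\om:\rho\subset r\}$. Lengthening $q$ or
$\rho$, we may assume that $\lh q=\lh\rho$.

The condition $q+\rho$ extends $p$, so it forces
$\dot x\notin\mathcal P(W)^M$. Therefore it leaves ``$w\in\dot x$''
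undecided for some $w\in W$. Choose $q'\supseteq q$ deciding
``$w\in\dot z_n$'', and $t\supseteq q+\rho$ deciding ``$w\in\dot x$'' in the
opposite way. We may assume that $\lh q'=\lh t$. As $q'+t\supseteq\rho$,
some $r\in R'$ extends $q'+t$. Then $t+r=q'$, so $q'$ decides
``$w\in\dot x_r$'' in the same way as $t$ decides ``$w\in\dot x$''. Thus
$q'\Vdash\dot x_r\ne\dot z_n$, contrary to $r\in R'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
In $\rL[a]$ we have $\rL\subseteq\HOD\subseteq\HNT\subseteq\rL$ by the
lemma, while $a\notin\rL$.
\end{proof}

\section{Strongly Luzin sets}\label{sluz}

From now on, \emph{reals} are elements of $\om^\om$. Two tuples are
\emph{disjoint} if they have no term in common.

\begin{definition}[\cite{tod}]
An uncountable set $X\subseteq\om^\om$ is \emph{strongly Luzin} if, for
every $n\ge1$, every uncountable family of pairwise disjoint $n$-tuples of
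distinct elements of $X$ is somewhere dense in $(\om^\om)^n$.
\end{definition}

It is well known that the continuum hypothesis yields such sets. We recall
the construction.

\begin{lemma}[in $\rL$]\label{luzin}
There is a strongly Luzin set.
\end{lemma}

\begin{proof}
We define reals $f_\alpha$, $\alpha<\om_1$, by recursion. Let $M_\alpha$ be
the least $\rL_\mu$ that contains $\ang{f_\xi}_{\xi<\alpha}$ and satisfies
$\ZFC$ without the power set axiom. It is countable. Let $f_\alpha$ be the
$<_{\rL}$-least Cohen real over $M_\alpha$. If $\alpha<\beta$, then
$M_\alpha\subseteq M_\beta$ and $f_\alpha\in M_\beta\smallsetminus M_\alpha$.
So $X=\{f_\alpha:\alpha<\om_1\}$ is uncountable and
$\bigcup_\alpha M_\alpha=\rL_{\om_1}$.

Any closed nowhere dense set $K\subseteq(\om^\om)^n$ is coded in some
$M_\beta$. By the product forcing theorem, an $n$-tuple of distinct reals
$f_\gamma$ with all indices $\gamma\ge\beta$ is Cohen generic over
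$M_\beta$, and hence lies outside $K$. So every tuple in $K$ of distinct
elements of $X$ has a term in the countable set $\{f_\xi:\xi<\beta\}$. A
pairwise disjoint family of such tuples is therefore countable.
\end{proof}

In $\rL$, fix this set $X$ and a partition of it into uncountable sets
$X_\nu$, $1\le\nu<\om_1$. We also put $X_0=\varnothing$; the index $0$ will
supply a Cohen real.

\section{The forcing notion for Models II--IV}\label{sforc}

Reals $x,y$ are \emph{eventually different} if $x(k)\ne y(k)$ for all but
finitely many $k$. The \emph{$\Eo$-class} $[x]$ is the countable set of all
reals $y$ such that $x(k)=y(k)$ for all but finitely many $k$.

\begin{definition}[in $\rL$]
For $I\subseteq\om_1$, let $\dP_I$ consist of all pairs $\ang{s,F}$, where
the \emph{stem} $s$ is a finite partial function from $I\times\om$ to $\om$,
and $F$ is a finite subset of $\bigcup_{\nu\in I}X_\nu$. We put
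$\ang{t,E}\le\ang{s,F}$ (the first condition is stronger) if $s\subseteq t$,
$F\subseteq E$, and
\begin{equation}\label{order}
t(\nu,k)\ne f(k)\quad\text{whenever }
\ang{\nu,k}\in\dom t\smallsetminus\dom s\text{ and }f\in F\cap X_\nu .
\end{equation}
\end{definition}

A condition can always be strengthened by enlarging $F$. It can also be
strengthened by defining the stem at any new point, where all but finitely
many values are allowed.

The forcing $\dP_I$ is the finite-support product of the forcings
$\dP_{\{\nu\}}$, $\nu\in I$. Each factor is $\sigma$-centered, because
finitely many conditions with the same stem have a common extension. Hence
$\dP_I$ satisfies the countable chain condition (CCC), and $\om_1$ is the
same in all the models below. The factor $\dP_{\{0\}}$ is countable and
atomless, so it is equivalent to the Cohen forcing.

Fix a filter $G\subseteq\dP_{\om_1}$ generic over $\rL$. For $I\in\rL$,
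$I\subseteq\om_1$, let $G_I=G\cap\dP_I$. In particular, for an ordinal
$\beta$ the filter $G_\beta$ involves the coordinates $\nu<\beta$. The stems
in $G$ define reals $c_\nu$, $\nu<\om_1$, by $c_\nu(k)=s(\nu,k)$.

\begin{lemma}\label{basic}
Let $J\subseteq I\subseteq\om_1$ be sets in $\rL$.
\begin{enumerate}
\item[\rm(i)] Each $c_\nu$ is eventually different from all $f\in X_\nu$.
If $\nu\notin J$, then $c_\nu\notin\rL[G_J]$.
\item[\rm(ii)] $\rL[G_I]=\rL[\ang{c_\nu}_{\nu\in I}]$.
\item[\rm(iii)] Every real in $\rL[G]$ lies in $\rL[G_\beta]$ for some
$\beta<\om_1$.
\item[\rm(iv)] If a set $x\subseteq\rL[G_J]$ is definable in $\rL[G_I]$ from
parameters in $\rL[G_J]$, then $x\in\rL[G_J]$. In particular, $\HOD=\rL$ in
$\rL[G_I]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It is dense to put $f$ into $F$. It is also dense to make the stem
disagree with a given real at the coordinate $\nu$, and $G_{\{\nu\}}$ is
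generic over $\rL[G_J]$ when $\nu\notin J$.

(ii) Consider all $\ang{s,F}\in\dP_I$ such that $c_\nu(k)=s(\nu,k)$ on
$\dom s$, and $c_\nu(k)\ne f(k)$ whenever $\ang{\nu,k}\notin\dom s$ and
$f\in F\cap X_\nu$. These conditions are pairwise compatible and include all
members of $G_I$. So they are exactly the members of $G_I$.

(iii) By CCC, a real has a name involving only countably many conditions.

(iv) The model $\rL[G_I]$ is a $\dP_{I\smallsetminus J}$-generic extension of
$\rL[G_J]$. Any two conditions of this forcing can be strengthened to
conditions $\ang{s,F}$ and $\ang{s',F}$ with $\dom s=\dom s'$ and the same
$F$. The map $\ang{t,E}\mapsto\ang{(t\smallsetminus s)\cup s',E}$ is an
isomorphism between the cones below them. Hence the trivial condition
decides every sentence with parameters in $\rL[G_J]$, and $x$ can be defined
in $\rL[G_J]$ by means of the forcing relation. For the last claim, take
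$J=\varnothing$ and use induction on rank.
\end{proof}

\section{Uniqueness of the generic reals}\label{skey}

Models II--IV all depend on the next theorem.

\begin{theorem}\label{key}
Let $1\le\nu<\om_1$. A real $y\in\rL[G]$ is eventually different from all
$f\in X_\nu$ if and only if $y\in[c_\nu]$.
\end{theorem}

\begin{proof}
The ``if'' part follows from Lemma \ref{basic}(i). Suppose that $y$ is a
counterexample to the ``only if'' part. By Lemma \ref{basic}(iii),
$y\in\rL[G_\beta]$ for some $\beta$ with $\nu<\beta<\om_1$. So there are a
$\dP_\beta$-name $\dot y$ and a condition $p\in\dP_\beta$ forcing that
$\dot y$ is a real eventually different from all $f\in X_\nu$, and that
$\dot y(k)\ne\dot c_\nu(k)$ for infinitely many $k$. We argue in $\rL$ with
the forcing $\dP_\beta$, which has only countably many stems.

\smallskip\noindent\emph{Step 1: a $\Delta$-system.}
For each $f\in X_\nu$ choose a condition $p_f=\ang{s_f,F_f}\le p$ with
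$f\in F_f$, and a number $m_f$, such that
\begin{equation}\label{e1}
p_f\Vdash\ \dot y(k)\ne f(k)\text{ for all }k\ge m_f .
\end{equation}
Apply the $\Delta$-system lemma to the sets $F_f$, discard the finitely many
$f$ that belong to the root $F$, and thin out further. We obtain an
uncountable set $Y\subseteq X_\nu$, a stem $s$, a number $m$, and ordinals
$\nu_1=\nu,\nu_2,\dots,\nu_n<\beta$ (not necessarily distinct), such that for
all $f\in Y$
\[
s_f=s,\qquad m_f=m,\qquad F_f=F\cup\{g^f_1,\dots,g^f_n\},\qquad
g^f_1=f,\qquad g^f_i\in X_{\nu_i},
\]
and the tuples $\vec g^{\,f}=\ang{g^f_1,\dots,g^f_n}$ are pairwise disjoint
and have distinct terms. The root $F$ includes the second component of $p$,
so $\ang{s,F}\le p$.

Since $X$ is strongly Luzin, the tuples $\vec g^{\,f}$, $f\in Y$, are dense
in some box
\[
U=\{\ang{g_1,\dots,g_n}\in(\om^\om)^n:u_i\subset g_i\text{ for all }i\}.
\]
Shrinking $U$, we may assume that $u_1,\dots,u_n\in\om^{<\om}$ have the same
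length $\ell\ge m$.

\smallskip\noindent\emph{Step 2: deciding a value of $\dot y$.}
Choose $\ang{s',F}\le\ang{s,F}$ such that $s'$ is defined on
$\{\nu_1,\dots,\nu_n\}\times\ell$ and its new values are greater than all
terms of $u_1,\dots,u_n$. This condition extends $p$, so it forces that
$\dot y$ differs from $\dot c_\nu$ infinitely often. Hence there are
$q=\ang{t,E}\le\ang{s',F}$, $k_0\ge\ell$ and $j<\om$ such that
$\ang{\nu,k_0}\in\dom t$ and
\begin{equation}\label{e2}
q\Vdash\dot y(k_0)=j,\qquad j\ne t(\nu,k_0).
\end{equation}

\smallskip\noindent\emph{Step 3: amalgamation.}
Consider the tuples $\ang{g_1,\dots,g_n}\in U$ that satisfy $g_1(k_0)=j$ and
\begin{equation}\label{e3}
g_i(k)\ne t(\nu_i,k)\quad\text{whenever }1\le i\le n,\ k\ge\ell,\
\ang{\nu_i,k}\in\dom t.
\end{equation}
These are finitely many requirements on values at arguments $k\ge\ell$. They
are consistent, because $j\ne t(\nu_1,k_0)$. So they define a nonempty open
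subset of $U$, which contains $\vec g^{\,f}$ for some $f\in Y$. Fix such an
$f$, and note that $f(k_0)=j$.

Put $r=\ang{t,E\cup F_f}$. Clearly $r\le q$. We claim that also
$r\le p_f=\ang{s,F_f}$. Requirement \eqref{order} holds for the members of
$F$, since $q\le\ang{s,F}$. To check it for $g^f_i\in X_{\nu_i}$, let
$\ang{\nu_i,k}\in\dom t\smallsetminus\dom s$. If $k<\ell$, then
\[
t(\nu_i,k)=s'(\nu_i,k)>u_i(k)=g^f_i(k).
\]
If $k\ge\ell$, then \eqref{e3} applies. This proves the claim.

Now $r$ forces $\dot y(k_0)=j=f(k_0)$ by \eqref{e2}. As $k_0\ge m$, it also
forces $\dot y(k_0)\ne f(k_0)$ by \eqref{e1}. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor}
Let $I\in\rL$, $I\subseteq\om_1$. It holds in $\rL[G_I]$ that the sequence
$\ang{[c_\nu]}_{\nu\in I\smallsetminus\{0\}}$ is $\OD$, and that
$\rL[c_\nu]\subseteq\HNT$ for each $\nu\in I\smallsetminus\{0\}$.
\end{corollary}

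\begin{proof}
Theorem \ref{key} defines this sequence from
$\ang{X_\nu}_{\nu\in I\smallsetminus\{0\}}$, which is constructible and hence
$\OD$. For a real $y$, let $\Phi(\gamma,y)$ be the $\gamma$th set in the
canonical wellordering of $\rL[y]$. Each $x=\Phi(\gamma,c_\nu)$ belongs to
the countable $\OD$ set $\{\Phi(\gamma,y):y\in[c_\nu]\}$. Thus the transitive
class $\rL[c_\nu]$ is included in $\NT$, and hence in $\HNT$.
\end{proof}

\section{Model II in which every set is nontypical}\label{s2}

One coordinate suffices for pattern (II) of Problem \ref{q2}.

\begin{theorem}\label{t2}
In the generic extension $\rL[c_1]$ we have $\rL=\HOD\subsetneqq\HNT=\rV$.
\end{theorem}

\begin{proof}
By Lemma \ref{basic}, $\rL[c_1]=\rL[G_{\{1\}}]$, and in this model
$\HOD=\rL$ and $c_1\notin\rL$. Corollary \ref{cor} gives $\HNT=\rV$.
\end{proof}

\section{Model III in which both inclusions are strict}\label{s3}

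For pattern (III) we add the Cohen coordinate.

\begin{theorem}\label{t3}
In the generic extension $\rL[c_0,c_1]$ we have
\[
\rL=\HOD\subsetneqq\HNT=\rL[c_1]\subsetneqq\rV .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{basic}, $\rL[c_0,c_1]=\rL[G_{\{0,1\}}]$, and in this model
$\HOD=\rL$, $c_1\notin\rL$ and $c_0\notin\rL[c_1]$. Corollary \ref{cor} gives
$\rL[c_1]\subseteq\HNT$. The model is a Cohen extension of $\rL[c_1]$ by the
product forcing theorem, so Lemma \ref{cohen} gives
$\HNT\subseteq\rL[c_1]$.
\end{proof}

\section{Model IV in which choice fails for nontypical sets}\label{s4}

The full extension answers Problem \ref{q1}.

\begin{theorem}\label{t4}
In the generic extension $\rL[G]$, a model of $\ZFC$, the class $\HNT$ does
not satisfy $\AC$.
\end{theorem}

Uncountable products of Jensen-type forcings were used in \cite{klunif} to
refute uniformization for sets with countable sections, and the proof below
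is in a similar spirit. The device of separating a countable family on a
countable set of coordinates also occurs in \cite[\S\,2]{kl}.

\begin{proof}
We argue in $\rL[G]$. By Corollary \ref{cor}, the sequence
$C=\ang{[c_\nu]}_{1\le\nu<\om_1}$ is $\OD$, and all members of its terms
belong to $\HNT$. Hence $C\in\HNT$. We show that no choice function for $C$
is nontypical.

Suppose that $h$ is a choice function, so that $h(\nu)\in[c_\nu]$ for
$1\le\nu<\om_1$, and that $h$ belongs to a countable $\OD$ set $Z$. We may
assume that $Z$ consists of choice functions for $C$. As $Z$ is countable,
there is $\delta<\om_1$ such that no other member of $Z$ agrees with $h$
below $\delta$. Thus $h$ is definable from ordinals and $h\res\delta$.

Using a constructible enumeration of $\delta$, we can code $h\res\delta$ by a
real. So $h\res\delta\in\rL[G_\beta]$ for some $\beta$ with
$1\le\beta<\om_1$, by Lemma \ref{basic}(iii). The real $h(\beta)$ is then
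definable from parameters in $\rL[G_\beta]$, and so it belongs to
$\rL[G_\beta]$ by Lemma \ref{basic}(iv). But $c_\beta$ differs from
$h(\beta)$ in only finitely many places. Hence $c_\beta\in\rL[G_\beta]$,
contrary to Lemma \ref{basic}(i).
\end{proof}

\section{Comments}

Model IV is also a model of pattern (III), because $\HOD$ and $\rV$ satisfy
$\AC$ there and $\HNT$ does not. The point of Model III is that $\HNT$
satisfies $\ZFC$ in it.

The simplification costs nothing in projective complexity. The recursion in
Lemma \ref{luzin} is $\Sigma_1$ over $\rL_{\om_1}$. If the partition is
chosen with $X_1=\{f_\alpha:\alpha\text{ is even}\}$, then $X_1$ is
$\varSigma^1_2$, and Theorem \ref{key} shows that $[c_1]$ is a lightface
$\varPi^1_2$ set with no $\OD$ element. This is the theorem of \cite{kle0},
with the Baire space in place of the Cantor space.

Models II--IV do differ from those of \cite{kl} in ways that do not affect
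the statements. The real $c_1$ is not minimal over $\rL$, since its sequence
of parities is a Cohen real. Also, choice fails in our Model IV for a family
of $\aleph_1$ countable sets of reals, whereas \cite{kl} exhibits a single
countable set of reals with no wellordering in $\HNT$.

Finally, \cite{kl} asks whether every countable $\OD$ set in the Cohen
extension of $\rL$ has only $\OD$ elements. An unpublished note of September
2026, cited in \cite{chen}, announces a positive answer. That would imply
Theorem \ref{t1}, but Lemma \ref{cohen} needs only the case of elements that
are subsets of the ground model, and the note is not used here.

\begin{thebibliography}{99}

\bibitem{chen}
J.~Z. Chen, \emph{The perfect set property for ordinal-definable sets in
single-real extensions}, arXiv:2611.40822.

\bibitem{har}
L.~Harrington, \emph{Long projective wellorderings}, Ann. Math. Logic
\textbf{12} (1977).

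\bibitem{jech}
T.~Jech, \emph{Set theory}, third millennium ed., Springer, 2003.

\bibitem{jensen}
R.~B. Jensen, \emph{Definable sets of minimal degree}, Mathematical Logic and
Foundations of Set Theory, North-Holland, 1970, pp.~122--128.

\bibitem{js}
R.~B. Jensen and R.~M. Solovay, \emph{Some applications of almost disjoint
sets}, Mathematical Logic and Foundations of Set Theory, North-Holland, 1970,
pp.~84--104.

\bibitem{klcount}
V.~Kanovei and V.~Lyubetsky, \emph{A countable definable set of reals
containing no definable elements}, arXiv:1408.3901.

\bibitem{kle0}
V.~Kanovei and V.~Lyubetsky, \emph{A definable $\mathsf E_0$ class containing
no definable elements}, Arch. Math. Logic \textbf{54} (2015), 711--723;
arXiv:1408.6642.

\bibitem{klunif}
V.~Kanovei and V.~Lyubetsky, \emph{Counterexamples to countable-section
$\varPi^1_2$ uniformization and $\varPi^1_3$ separation}, Ann. Pure Appl.
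Logic \textbf{167} (2016), 262--283.

\bibitem{klcohen}
V.~Kanovei and V.~Lyubetsky, \emph{Countable OD sets of reals belong to the
ground model}, Arch. Math. Logic \textbf{57} (2018), 285--298.

\bibitem{kl}
V.~Kanovei and V.~Lyubetsky, \emph{On Russell typicality in set theory},
Proc. Amer. Math. Soc. \textbf{151} (2023), 2201--2210. Our references are to
the version arXiv:2111.07654.

\bibitem{klprod}
V.~Kanovei and V.~Lyubetsky, \emph{A product forcing model in which the
Russell-nontypical sets satisfy ZFC strictly between HOD and the universe},
arXiv:2111.13491.

\bibitem{krs}
M.~Kojman, A.~Rinot and J.~Stepr\=ans, \emph{Ramsey theory over partitions
III: Strongly Luzin sets and partition relations}, arXiv:2104.09148.

\bibitem{miller}
A.~W. Miller, \emph{Some properties of measure and category}, Trans. Amer.
Math. Soc. \textbf{266} (1981), 93--114.

\bibitem{tod}
S.~Todor\v cevi\'c, \emph{Partition problems in topology}, Contemp. Math.,
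vol.~84, Amer. Math. Soc., 1989.

\bibitem{tz}
A.~Tzouvaras, \emph{Typicality \`a la Russell in set theory}, Notre Dame J.
Form. Log. \textbf{63} (2022), no.~2.

\end{thebibliography}

\end{document}
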